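\documentclass[aps,twocolumn,prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimal Observing Schedules for Tracking the GW Phase of HM Cancri-like Binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The second derivative $\ddot f$ of the gravitational wave (GW) frequency of HM Cancri is out of reach of a continuous 4\,yr run of LISA. We determine how well it can be measured when the same amount of data is distributed freely in time. For constant sensitivity, we find the unique optimal schedule and its error in closed form. It has four windows, with gaps in the ratio $1:2:1$. For the full annual detector response, we prove bounds on the Fisher error that hold for every source direction and orientation, and we show that observing in whole years gives the best possible guarantee. With the standard reference parameters, four single years spread over 11\,yr measure $\ddot f$ at $3.6\sigma$ or better, 24 times more precisely than the nominal forecast. Two 4\,yr missions of the same design reach at least $6\sigma$ if separated by a 4\,yr gap, but at most $2\sigma$ if flown back to back. We also bound the probability of miscounting GW cycles across the gaps.
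\end{abstract}

\maketitle

\section{Introduction}

Space gravitational wave (GW) detectors such as LISA \cite{lisa}, Taiji \cite{taiji} and TianQin \cite{tq} will follow the orbital phases of thousands of Galactic binaries. The second derivative $\ddot f$ of the GW frequency $f$ probes mass transfer, tides and tertiary companions. The interacting white dwarf binary HM Cancri is the natural benchmark, because its $\ddot f$ is known from two decades of electromagnetic (EM) timing \cite{stroh,munday}.

Seto \cite{seto} examined whether LISA can measure this quantity. He used a Fisher formula for a continuous observation at constant sensitivity (see also \cite{jk,robson}) and checked it numerically against the full response for 20 random geometries. He concluded that the nominal 4\,yr mission is insufficient, and suggested extending it to 10--15\,yr or flying several missions in sequence. Later studies treated higher derivatives \cite{seto24}, the Galactic population \cite{ebadi}, and the combination with optical data \cite{leslie,kunert}. A recent simulated 4\,yr analysis of HM Cancri again leaves $\ddot f$ unconstrained \cite{lackeos}.

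It is known that the elapsed time matters more than the amount of data for frequency derivatives \cite{duration}. To our knowledge, however, the best precision attainable with a given amount of data has not been determined. Nor is there an error bound that covers all source geometries, or that accounts for the cycle count between missions.

In this paper, we supply these results. The main ones are the exact optimum for constant sensitivity [Eq.~(\ref{opt})], a bound valid for any annual response and any schedule [Eq.~(\ref{fold})], and the schedule with the best guaranteed error [Eq.~(\ref{minimax})]. They imply that four years of data are enough for HM Cancri, provided that they are taken at the right times.

Several of our tools are borrowed. The threshold argument in Sec.~III is standard for experimental designs of bounded density \cite{fedorov}, and the closest explicit solutions that we know concern the determinant criterion in quadratic regression \cite{reuter}. The limit of vanishing duty cycle is the classical Chebyshev design \cite{kw}. Folding data on the period of the detector motion is used in stochastic background searches \cite{ain}. Combinations that cancel unknown phases are familiar from interferometry \cite{jennison} and polynomial phase estimation \cite{peleg}.

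Section II fixes the reference values. In Sec.~III we optimize the schedule in the simplified phase model, and in Sec.~IV we include the full response. Section V treats sequential missions and cycle counts. We apply the results to known binaries in Sec.~VI, discuss their limitations in Sec.~VII, and summarize in Sec.~VIII.

\section{Reference values for HM Cancri}

\subsection{Observed Results}

The GW frequency of HM Cancri is $f=6.2$\,mHz. Converted to the GW frequency, the X-ray timing \cite{stroh} gives
\begin{equation}
\ddot f=(-1.79\pm0.28)\times10^{-26}\,{\rm Hz\,s^{-2}},\label{ref}
\end{equation}
and the optical timing \cite{munday} gives $(-1.08\pm0.42)\times10^{-26}\,{\rm Hz\,s^{-2}}$. For a direct comparison with \cite{seto}, we adopt the central value of Eq.~(\ref{ref}) and a signal-to-noise ratio (SNR) of 210 in 4\,yr, which assumes a distance of 5\,kpc \cite{kupfer}. The SNR in one year is then $\rho_1=105$. All significances below scale as $\rho_1|\ddot f|$.

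\subsection{Existing Forecast}

For a continuous observation of duration $T$ and total SNR $\rho$, the error found in \cite{seto} is
\begin{equation}
\Delta\ddot f_{\rm ana}=\frac{60\sqrt7}{\pi\rho T^3}.\label{old}
\end{equation}
For HM Cancri, this equals $1.2\times10^{-25}\,{\rm Hz\,s^{-2}}$ at $T=4$\,yr and $4.8\times10^{-27}\,{\rm Hz\,s^{-2}}$ at $T=10$\,yr. The text of \cite{seto} quotes a larger number for 10\,yr. We compare with the smaller one that follows from Eq.~(\ref{old}).

\section{Simplified phase model}

\subsection{Basic Prescription}

We write the signal in data channel $\alpha$, with noise spectrum $S_\alpha$, as
\begin{align}
h_\alpha(t)&=\sqrt{S_\alpha}\,{\rm Re}\left[H_\alpha(t;\lambda)e^{i\Phi(t)}\right],\\
\Phi(t)&=\varphi+2\pi ft+\pi\dot ft^2+\gamma t^3,\qquad \gamma=\frac{\pi\ddot f}{3}.
\end{align}
The complex vector $H=(H_\alpha)$ contains the antenna pattern and the Doppler phase. The parameters $\lambda$ are the amplitude, direction and orientation of the source, and any calibration constants. As in \cite{seto,cutler}, the signal is nearly monochromatic, and we neglect the tiny dependence of $H$ on the fitted frequency parameters. If data are taken on a set of times $E$, then
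\begin{equation}
\rho^2=\int_EW(t)\,dt,\qquad W\equiv|H|^2 .
\end{equation}

For a Fisher matrix $F$, the quantity $I\equiv1/(F^{-1})_{\gamma\gamma}$ is the minimum of $\delta\theta^{T}F\delta\theta$ over parameter variations with $\delta\gamma=1$. Such a variation changes $\Phi$ by a monic cubic $p(t)$, that is, a cubic with leading coefficient one. It changes $H$ by $\delta H=\delta\lambda\cdot\partial_\lambda H$. Hence
\begin{equation}
I=\min_{p,\,\delta\lambda}\int_E|ipH+\delta H|^2dt,\qquad
\Delta\ddot f=\frac{3}{\pi\sqrt I}.\label{info}
\end{equation}
Setting $\delta\lambda=0$, we have for every monic cubic
\begin{equation}
I\le\int_EWp^2dt.\label{trial}
\end{equation}

The lower limits on $\Delta\ddot f$ derived from Eq.~(\ref{trial}) are not tied to the Fisher approximation. The signal with phase $\Phi-\gamma p$ has $\ddot f=0$. Since $|e^{ix}-1|\le|x|$, its noise-weighted distance from the true signal is at most $|\gamma|(\int_EWp^2dt)^{1/2}$. In Gaussian noise, no test can separate two signals by more standard deviations than their distance, whatever the SNR.

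As an example, let $E$ lie in a span of length $L$. The monic Chebyshev cubic for this span satisfies $|p|\le L^3/32$. Therefore
\begin{equation}
\Delta\ddot f\ge\frac{96}{\pi\rho L^3}\label{cheb}
\end{equation}
for every response and schedule.

\subsection{The Optimal Schedule}

In the simplified model, $H$ is constant and $\lambda$ is only the amplitude, so that $I=W\min_p\int_Ep^2dt$. We fix the span $L$ and the amount of data $T=\eta L$, with $0<\eta<1$. We put $x=2t/L\in[-1,1]$ and define
\begin{gather}
a=\frac{1-\eta}2,\qquad\beta=\frac35\,\frac{1-2a^5}{1-2a^3},\label{beta}\\
b=\sqrt{\beta-\tfrac34a^2}-\tfrac12a .
\end{gather}
The unique optimal schedule is
\begin{equation}
E_*=\{a\le|x|\le b\}\cup\{a+b\le|x|\le1\}.\label{estar}
\end{equation}
Its three gaps last $(L-T)/4$, $(L-T)/2$ and $(L-T)/4$, at every duty cycle $\eta$. Its error is
\begin{align}
\Delta\ddot f_{\rm opt}&=\frac{24}{\pi\rho L^3}\sqrt{\frac{\eta}{v}},\label{opt}\\
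v&=\frac{1-2a^7}7-\frac{3(1-2a^5)^2}{25(1-2a^3)}.\label{v}
\end{align}

To prove this, we first check that $a<b<1-a$. Since $\beta=a^2+ab+b^2$, we need $3a^2<\beta<1-a+a^2$. The first inequality is equivalent to $1-5a^2+8a^5>0$. This polynomial decreases on $(0,1/2)$ and vanishes at $a=1/2$. For the second, we have $\beta<3/4\le1-a+a^2$, because $10a^3-8a^5$ increases to 1 on the same interval. The set $E_*$ is thus well defined, and it fills the fraction $1-2a=\eta$ of the span.

Now put $P=x^3-\beta x$ and $c=ab(a+b)$. Then
\begin{equation}
P^2-c^2=(x^2-a^2)(x^2-b^2)[x^2-(a+b)^2],
\end{equation}
so $E_*$ is exactly the part of $[-1,1]$ on which $P^2\ge c^2$. For $k=2,4,6$, direct expansion gives
\begin{equation}
(a+b)^{k+1}-a^{k+1}-b^{k+1}=(k+1)\,c\,\beta^{k/2-1}.
\end{equation}
The moments of $E_*$ are therefore
\begin{equation}
M_k\equiv\frac12\int_{E_*}x^kdx=\frac{1-2a^{k+1}}{k+1}-c\,\beta^{k/2-1}.
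\end{equation}
The terms containing $c$ cancel in both $M_4-\beta M_2$ and $M_6-\beta M_4$. With Eq.~(\ref{beta}), the first combination is zero and the second is $v$. Hence $P$ is orthogonal to $x$ on $E_*$, and it is orthogonal to $1$ and $x^2$ by parity. It is thus the minimizing monic cubic on $E_*$, with $\frac12\int_{E_*}P^2dx=v$. Restoring units gives $I=\rho^2(L/2)^6v/\eta$, which is Eq.~(\ref{opt}).

Finally, let $E$ be any other schedule of the same length. We have $P^2\ge c^2$ on $E_*\setminus E$ and $P^2<c^2$ on $E\setminus E_*$, and these two sets have equal length. Therefore
\begin{equation}
\min_p\int_Ep^2dx\le\int_EP^2dx\le\int_{E_*}P^2dx .
\end{equation}
The last inequality is strict unless $E=E_*$ up to a set of measure zero. This completes the proof.

Equation (\ref{opt}) reduces to Eq.~(\ref{old}) for $\eta\to1$ and saturates Eq.~(\ref{cheb}) for $\eta\to0$. At $\eta=0.4$, its numerical coefficient is $24\sqrt{\eta/v}=115.8$. In that case 40\% of the data carry 75\% of the information of a continuous run over the same span.

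\section{Full Fisher matrix analysis}

\subsection{Annual Folding}

From here on, time is measured in years. We assume only that
\begin{equation}
H(t+1;\lambda)=H(t;\lambda).\label{per}
\end{equation}
This holds for the model of \cite{cutler}, on which the numerical matrices of \cite{seto} are based. For periodic orbits, it also covers finite arm lengths and an annually modulated noise level.

For a time of year $s\in[0,1)$, let $K(s)$ be the set of integers $k$ with $s+k\in E$. For a finite set $K$, define
\begin{equation}
U[K]=\min_{P\ {\rm monic\ cubic}}\ \sum_{k\in K}P(k)^2 .
\end{equation}
Then, however many parameters $\lambda$ are fitted,
\begin{equation}
I\ge\int_0^1W(s)\,U[K(s)]\,ds.\label{fold}
\end{equation}

To see this, we keep only the component of $ipH+\delta H$ along $iH$:
\begin{equation}
|ipH+\delta H|^2\ge W(p+\chi)^2,\quad
\chi\equiv\frac{{\rm Im}(H^\dagger\delta H)}{W}.\label{proj}
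\end{equation}
Times with $W=0$ can be omitted. By Eq.~(\ref{per}), $W$ and $\chi$ depend only on $s$. At fixed $s$, the function $k\mapsto p(s+k)+\chi(s)$ is a monic cubic, so its sum of squares over $K(s)$ is at least $U[K(s)]$. Integration over $s$ gives Eq.~(\ref{fold}).

If the data consist of whole years, $K(s)$ is a fixed set $K$. The response then enters only through $\rho_1^2=\int_0^1W\,ds$:
\begin{equation}
\Delta\ddot f\le\frac3{\pi\rho_1\sqrt{U[K]}}.\label{whole}
\end{equation}

\subsection{Continuous Operation}

Consider $N\ge4$ consecutive years. Let $y$ run over $N$ points of unit spacing centered on zero, and let $\langle\cdot\rangle$ denote their average. The monic orthogonal polynomials for this average are the discrete Chebyshev polynomials \cite{szego}
\begin{equation}
\pi_1=y,\quad\pi_2=y^2-G_1,\quad\pi_3=y^3-\mu y,
\end{equation}
with $\mu=(3N^2-7)/20$ and
\begin{equation}
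G_n\equiv\langle\pi_n^2\rangle=\frac{(n!)^4}{(2n)!\,(2n+1)!}\prod_{j=1}^n(N^2-j^2).\label{gram}
\end{equation}
The prefactors for $n=1,2,3$ are $1/12$, $1/180$ and $1/2800$. We show that the ratio $R=\Delta\ddot f/\Delta\ddot f_{\rm ana}$, sampled numerically in \cite{seto}, always obeys
\begin{align}
R^2&\le\frac{N^6}{(N^2-1)(N^2-4)(N^2-9)},\label{rup}\\
R^2&\ge\frac{N^6(N^2+2)}{(N^2-1)(N^2-4)(N^4+35N^2+24)}.\label{rlow}
\end{align}
For example, $0.69<R<1.81$ at 4\,yr and $0.89<R<1.08$ at 10\,yr.

Equation (\ref{old}) corresponds to $I=\rho^2N^6/2800$. Since $U=NG_3$ and $\rho^2=N\rho_1^2$, Eq.~(\ref{rup}) follows at once from Eq.~(\ref{whole}).

For Eq.~(\ref{rlow}), we place the origin at the midpoint and write $t=y+u$ with $|u|\le1/2$. We use the trapezoidal average over the $N+1$ year boundaries, whose even moments are
\begin{gather}
m_2=\frac{N^2+2}{12},\qquad m_4=\frac{N^4}{80}+\frac{N^2}{12}-\frac1{30},\nonumber\\
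m_6=\frac{N^6}{448}+\frac{N^4}{32}-\frac{N^2}{24}+\frac1{42}.
\end{gather}
We take the trial cubic $p=t^3-\beta_Nt$ with $\beta_N=m_4/m_2$. Its average at fixed $u$ is
\begin{align}
Q(u)&\equiv\langle p(y+u)^2\rangle=Q(0)+q_2u^2+q_4u^4+u^6,\\
q_2&=15\mu G_1-12\beta_NG_1+\beta_N^2,\nonumber\\
q_4&=15G_1-2\beta_N.\nonumber
\end{align}
For $N\ge4$, we have $\beta_N<(3N^2+14)/20<6G_1$, and so $q_4>0$. In this range $q_2$ decreases with $\beta_N$, which gives
\begin{equation}
q_2>\frac{24N^4-386N^2+651}{400}>0 .
\end{equation}
Thus $Q$ is largest at $u=\pm1/2$, where it equals the trapezoidal average of $p^2$. Equation (\ref{trial}) yields
\begin{align}
\frac I{\rho^2}&\le m_6-\frac{m_4^2}{m_2}\nonumber\\
&=\frac{(N^2-1)(N^2-4)(N^4+35N^2+24)}{2800(N^2+2)},
\end{align}
which is Eq.~(\ref{rlow}).

Neither bound can be improved within the class (\ref{per}). The first is approached when $W$ concentrates at a single $u$. The second is approached when the response is known and $W$ concentrates equally at $u=\pm1/2$. The smooth pattern of LISA lies well inside these limits in the samples of \cite{seto}.

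The folding argument also applies to the highest coefficient of a phase polynomial of any degree $n<N$. Its error exceeds the constant-sensitivity value by at most the factor $\prod_{j=1}^n(1-j^2/N^2)^{-1/2}$. This gives a proof, for whole years, of the approach to the simplified formulas found numerically in \cite{ts,seto} and relied upon in \cite{seto24}.

\subsection{The Best Guaranteed Error}

The annual pattern $W(s)$ differs from source to source, while one schedule must serve all of them. We therefore minimize the worst error over all responses (\ref{per}) with a given $\rho_1$. Let $E$ be any finite union of intervals in $[0,N]$ with total length at most $M$, where $4\le M\le N$ are integers. Then
\begin{equation}
\min_E\,\sup_H\,\Delta\ddot f=\frac3{\pi\rho_1}\Big(\max_KU[K]\Big)^{-1/2},\label{minimax}
\end{equation}
where $K$ runs over the $M$-element subsets of $\{0,\dots,N-1\}$. In other words, observing in whole years is exactly optimal.

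By Eq.~(\ref{whole}), a whole-year schedule guarantees the right-hand side. Conversely, for any $E$, the set $K(s)$ is piecewise constant and its mean size is at most $M$. There is thus an interval around some $s_0$ on which $K(s)$ is constant and has at most $M$ elements. We concentrate $W$ at $s_0$ and use $p(t)=P(t-s_0)$ in Eq.~(\ref{trial}), where $P$ attains $U[K(s_0)]$. In the limit, $I\le\rho_1^2U[K(s_0)]$. Adding points cannot decrease $U$, and Eq.~(\ref{minimax}) follows.

For $M=4$, a cubic is monic exactly when its third divided difference on $K$ is one. The Cauchy--Schwarz inequality then gives
\begin{equation}
\frac1{U[K]}=\sum_{k\in K}\ \prod_{l\in K,\,l\ne k}\frac1{(k-l)^2}.\label{four}
\end{equation}
For $N=11$, the optimum is
\begin{equation}
K=\{0,2,8,10\},\qquad\Delta\ddot f\le\frac{\sqrt{17}}{80\pi\rho_1}\ {\rm yr^{-3}},\label{eleven}
\end{equation}
with $1/U=17/57600\simeq2.95\times10^{-4}$. Indeed, moving an outer point outward lowers Eq.~(\ref{four}), so we may take $K=\{0,i,j,10\}$. The two inner terms alone exceed $3.3\times10^{-4}$ unless $i\in\{2,3\}$ and $j\in\{7,8\}$. The remaining competitors give $1/U\simeq3.15\times10^{-4}$ for $(i,j)=(2,7)$ and $(3,8)$, and $3.29\times10^{-4}$ for $(3,7)$.

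\section{Sequential missions and cycle counts}

\subsection{Two Missions with the Same Geometry}

Let two missions each last $N\ge4$ years, with midpoints separated by $D\ge N$. We assume that the second repeats the response of the first, up to a constant unitary mixing of the channels. An example is a second flight in the same orbit. If the second detector is also more sensitive by a constant factor, the bounds below remain valid with $\rho^2=2N\rho_1^2$ computed from the first.

The functions $W$ and $\chi$ are then common to both missions, and folding applies to the points $t=\pm D/2+y$. The result is
\begin{equation}
\Delta\ddot f\le\frac3{\pi\rho\sqrt{V_{\rm c}}},\label{coh}
\end{equation}
where
\begin{align}
V_{\rm c}&=V_0+\frac{G_1D^2\,[D^2-(N^2+1)/5]^2}{4(D^2+4G_1)},\label{vc}\\
V_0&=G_3+\tfrac94D^2G_2 .
\end{align}

To derive this, note that the minimizing cubic is odd by symmetry. On the points $t=D/2+y$, we expand
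\begin{align}
t&=\tfrac12D+\pi_1,\label{exp1}\\
t^3&=\left(\tfrac18D^3+\tfrac32DG_1\right)+\left(\tfrac34D^2+\mu\right)\pi_1\nonumber\\
&\quad+\tfrac32D\pi_2+\pi_3.\label{exp3}
\end{align}
The quantity $V_{\rm c}=U/(2N)$ is the squared distance of $t^3$ from the line spanned by $t$. The last two terms of Eq.~(\ref{exp3}) contribute $V_0$. The first two contribute the remainder of Eq.~(\ref{vc}), since $2\mu-6G_1=-(N^2+1)/5$. For $D=N$, we recover the continuous bound for $2N$ years.

In the simplified model, the same calculation is exact. One only replaces each factor $N^2-j^2$ in $G_n$, and the term $N^2+1$ in Eq.~(\ref{vc}), by $N^2$.

\subsection{Two Unrelated Missions}

Now let mission $j=1,2$ have its own duration $N_j\ge3$, SNR $\rho_{(j)}$ and annual response. We require neither a common phase reference nor a cycle count. Let $\bar t_j$ be the $W$-weighted mean time of mission $j$, and put $J_j=\rho_{(j)}^2G_2(N_j)$. Then
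\begin{equation}
I\ge\sum_j\rho_{(j)}^2G_3(N_j)+9(\bar t_2-\bar t_1)^2\frac{J_1J_2}{J_1+J_2}.\label{inc}
\end{equation}

To show this, write $p=t^3+\xi t^2+\cdots$ and $t=t_j+u+y$, where $t_j$ is the midpoint of mission $j$. At fixed $u$, the $\pi_3$ and $\pi_2$ coefficients of $p+\chi$ are $1$ and $3(t_j+u)+\xi$, whatever $\chi$ is. We keep only these two terms in Eq.~(\ref{proj}) and average over $u$ with the weight $W$. By convexity, mission $j$ contributes at least
\begin{equation}
\rho_{(j)}^2G_3(N_j)+J_j(3\bar t_j+\xi)^2 .
\end{equation}
Minimizing the sum over $\xi$ gives Eq.~(\ref{inc}). Each $\bar t_j$ lies within half a year of $t_j$.

\subsection{Counting Cycles across the Gaps}

Equations (\ref{eleven}) and (\ref{coh}) presuppose the correct number of cycles in each gap. We treat this issue as in satellite geodesy \cite{teunissen}. We use the linear-signal approximation within each window, but leave an unknown multiple of $2\pi$ between windows. Suppose that such an offset $\psi$, fitted as a real number, has the error $\Delta\psi$. Rounding it then fails with probability
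\begin{equation}
P_{\rm slip}={\rm erfc}\left(\frac{\pi}{\sqrt2\,\Delta\psi}\right).\label{slip}
\end{equation}

For the two missions of Sec.~V\,A, a unit offset adds $\frac12{\rm sgn}\,t$ to the phase. By folding, the information on $\psi$ is at least $\rho^2/4$ times the squared distance of $1$ from the span of $t$ and $t^3$ on the points $D/2+y$. From Eqs.~(\ref{exp1}) and (\ref{exp3}), the Gram determinant of $(1,t,t^3)$ is $G_1V_0$, and that of $(t,t^3)$ is $(D^2/4+G_1)V_{\rm c}$. The squared distance is their ratio, so
\begin{equation}
\Delta\psi\le\frac1\rho\left[\frac{(D^2+4G_1)V_{\rm c}}{G_1V_0}\right]^{1/2}.\label{psi}
\end{equation}
For $D\gg N$, the right-hand sides of Eqs.~(\ref{coh}) and (\ref{psi}) become $6/(\pi\rho D^2\sqrt{G_1})$ and $D^2/(3\rho\sqrt{G_2})$. At a fixed slip probability, the separation can thus grow as $\rho^{1/2}$. The attainable error then falls as $\rho^{-2}$, instead of the usual $\rho^{-1}$.

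For the schedule (\ref{eleven}), we can write down the estimator. Relative to a trial template, the phase data of year $k$ are
\begin{equation}
z_k(s)=\delta\Phi(k+s)+\chi(s)+2\pi n_k+\epsilon_k(s).
\end{equation}
Here $\delta\Phi$ is a cubic with leading coefficient $\delta\gamma$, and the $n_k$ are integers. The $\epsilon_k$ are independent white noises with covariance $\delta(s-s')/W(s)$. We form
\begin{align}
\Theta&=3(z_{10}-z_0)-5(z_8-z_2),\\
\Xi&=z_{10}+z_0-z_8-z_2 .
\end{align}
The unknown function $\chi$ cancels in both, and their noises are uncorrelated.

Apart from noise, $\Theta=480\,\delta\gamma+2\pi n$ at every $s$, with a single integer $n$. Its $W$-weighted mean $\bar\Theta$ has variance $68/\rho_1^2$, so it attains the bound (\ref{eleven}) once $n$ is known. The function $\Xi$ is linear in $s$ with slope $96\,\delta\gamma$. Its fitted slope $\Xi'$ has variance $4/(\rho_1\tau)^2$, where $\tau$ is the standard deviation of $s$ under the weight $W$. Thus $\bar\Theta-5\Xi'$ estimates $2\pi n$, with
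\begin{equation}
\Delta\psi=\frac1{\rho_1}\sqrt{68+\frac{100}{\tau^2}}.\label{psi4}
\end{equation}

\section{Observational prospects}

\begin{table*}
\caption{Errors $\Delta\ddot f$ for HM Cancri with $\rho_1=105$, in units of $10^{-27}\,{\rm Hz\,s^{-2}}$. The column ``Full response'' holds for every annually periodic response. The last column refers to the full response, except for the entry in parentheses. The last row allows a free phase offset between the missions.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Schedule&Span (yr)&Data (yr)&Simplified model&Full response&$|\ddot f|/\Delta\ddot f$\\
\hline
Continuous&4&4&120&83--216&$<0.22$\\
Continuous&8&8&10.6&8.9--11.9&$<2.0$\\
Continuous&9&9&7.0&6.1--7.7&$<2.94$\\
Continuous&10&10&4.8&4.3--5.3&$>3.4$\\
Four windows, Eq.~(\ref{estar})&10&4&5.6&---&(3.2)\\
Four single years, Eq.~(\ref{eleven})&11&4&4.6&$<5.0$&$\ge3.6$\\
Two like missions, $D=6$&10&8&4.9&$<5.3$&$>3.3$\\
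Two like missions, $D=8$&12&8&2.8&$<3.0$&$>6.0$\\
Two unrelated missions, $\bar t_2-\bar t_1=12$&$\simeq16$&8&4.8&$<5.7$&$>3.1$
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{HM Cancri}

Table I collects the results for the reference values of Sec.~II. For continuous operation, no annual response gives $3\sigma$ in 9\,yr, and every one does in 10\,yr.

With only 4\,yr of data, the optimum of the simplified model reaches $3.2\sigma$ in a 10\,yr span. Its windows last 0.5, 1.5, 1.5 and 0.5\,yr, and its gaps last 1.5, 3 and 1.5\,yr. By Eq.~(\ref{cheb}), no schedule with $\rho=210$ reaches $3\sigma$ in a span below 9.1\,yr.

With the full response, the schedule (\ref{eleven}) guarantees
\begin{equation}
\Delta\ddot f<5.0\times10^{-27}\,{\rm Hz\,s^{-2}}.
\end{equation}
This is 24 times smaller than the nominal forecast, at the same SNR. It is within 3\% of the value (\ref{old}) for ten continuous years. Moreover, 11\,yr is the shortest whole-year span that can guarantee $3\sigma$ with 4\,yr of data. For $N\le10$, the points of $K$ in Eq.~(\ref{minimax}) span at most 9\,yr, and the Chebyshev cubic limits the guarantee to below $2.9\sigma$.

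To evaluate Eq.~(\ref{psi4}), we use the long-wavelength response with stationary noise \cite{cutler}. Let $\zeta$ be the cosine of the angle between the source and the normal to the detector plane. For any polarization, the two channels together give
\begin{equation}
\zeta^2\le W/W_0\le(1+\zeta^2)^2/4
\end{equation}
with a constant $W_0$. At ecliptic latitude $\theta$, we have $\zeta=\frac12\sin\theta-\frac{\sqrt3}2\cos\theta\cos(2\pi s-\phi)$ with a constant $\phi$. For HM Cancri, $\theta=-4.7^\circ$. Then $W/W_0\le0.826$, and the annual mean of $W/W_0$ is at least 0.374. The normalized weight is thus bounded by 2.21. A probability density bounded by $\kappa$ has a standard deviation of at least $1/(\sqrt{12}\,\kappa)$, so $\tau>0.13$. It follows that $\Delta\psi<0.74$ and $P_{\rm slip}<3\times10^{-5}$.

For two like 4\,yr missions, we have $G_1=5/4$, $G_2=1$ and $G_3=9/20$. Flown back to back, they cannot exceed $2\sigma$. A 2\,yr gap guarantees $3.3\sigma$. A 4\,yr gap gives $V_{\rm c}=1209$ and guarantees $6\sigma$, with $\Delta\psi<0.073$. Even at $D=30$\,yr, we find $P_{\rm slip}<0.002$ and $\Delta\ddot f<2.1\times10^{-28}\,{\rm Hz\,s^{-2}}$.

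\subsection{V407 Vul and SDSS J0651}

A tertiary with outer period $P_3$ induces \cite{seto,seto3}
\begin{equation}
|\ddot f|=4.0\times10^{-26}\,\frac f{6.2\,{\rm mHz}}\left(\frac{P_3}{250\,{\rm yr}}\right)^{-7/3}{\rm Hz\,s^{-2}}
\end{equation}
for the masses and geometry adopted in \cite{seto}. V407 Vul has $f=3.5$\,mHz and a 4\,yr SNR of 170. For SDSS J0651, these values are 2.6\,mHz and 90. Two like missions with $D=8$ resolve the tertiary term at $3\sigma$ up to $P_3\simeq340$ and 230\,yr, respectively, with $\Delta\psi<0.17$. The corresponding limits in \cite{seto} are 280 and 180\,yr, and they use ten years of data instead of eight.

\section{Discussions}

\subsection{Other Detectors}

In the long-wavelength model, a Taiji constellation with the same tilt as LISA repeats the response of LISA about 40 days early. Equation (\ref{coh}) then applies, with $D$ equal to a whole number of years minus this lead. For a dissimilar pair such as LISA and TianQin, we have established only the weaker bound (\ref{inc}). We have not assessed whether a single constellation can be idled for several years, as the schedule (\ref{eleven}) would require.

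Real orbits are only approximately periodic. However, the proof of Eq.~(\ref{fold}) needs less than Eq.~(\ref{per}). It suffices that $\chi(s+k)$ be at most quadratic in $k$, if we replace $W(s)$ by its smallest value over the observed years. We have not evaluated the remaining drifts for numerical orbits.

\subsection{Validity of the Phase Model}

Our lower limits on the error hold at any SNR, as explained in Sec.~III\,A. The upper limits are statements about the full Fisher matrix, and the slip probabilities assume a linear signal within each window. They therefore describe the high-SNR regime \cite{vallisneri} and have not been tested on simulated data.

Over a long span, a third derivative of $f$ might matter. For a symmetric set $K$, the least-squares estimator of $\gamma$ at fixed $s$ has odd weights, and so it cancels a quartic term about the center of $K$. After averaging over $s$, it measures $\ddot f$ at the $W$-weighted mean epoch. The bounds (\ref{eleven}) and (\ref{coh}) thus remain valid for $\ddot f$ at that epoch, even if the third derivative is also fitted. Stochastic phase wander from mass transfer is not included.

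For HM Cancri itself, continued EM timing should remain more precise, and the GW measurement would serve as an independent check. Our expressions apply equally to the many binaries without an EM counterpart.

\section{Summary}

We have determined the optimal use of observing time for measuring $\ddot f$ of a nearly monochromatic binary. For constant sensitivity, the optimum consists of four windows with gaps in the ratio $1:2:1$, and its error is given by Eq.~(\ref{opt}). For the full annual response, folding gives bounds that hold for all source geometries and shows that whole-year schedules provide the best guarantee.

For HM Cancri, the limitation of the nominal LISA mission is its span, and its amount of data is sufficient. Four single years within 11\,yr give at least $3.6\sigma$, and two like 4\,yr missions separated by a 4\,yr gap give at least $6\sigma$. In both cases, the GW data themselves fix the required cycle count.

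\end{document}
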